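\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarkth}[theorem]{Remark}
\newenvironment{remark}{\begin{remarkth}\upshape}{\hfill$\diamond$\end{remarkth}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pb}{^{\star}}
\newcommand{\pd}[2]{\frac{\partial#1}{\partial#2}}
\newcommand{\pai}[2]{\langle#1,#2\rangle}
\newcommand{\ul}{\underline}
\newcommand{\Jpi}{\mathcal{J}\pi}
\newcommand{\Mor}{\mathcal{M}(\pi)}
\newcommand{\EL}{\mathcal{E}}
\newcommand{\Lag}{\mathcal{L}}
\newcommand{\Act}{\mathcal{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\term}[1]{{\bfseries\itshape#1}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\rank}{rank}

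\begin{document}

\title[The variational problem on Lie algebroids]{Classical Field theory on Lie algebroids: the variational problem in the general case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Lie algebroids, Lagrangian Field theory, variational principles, modular class, inverse problem}
\subjclass[2020]{58E30, 70S05, 53D17, 49N45, 58H15}

\begin{abstract}
Mart\'{\i}nez defined multisymplectic field equations for a surjective morphism of Lie algebroids $E\to F$, described them variationally when $F$ is a tangent bundle, and asked for a variational formulation in general. We give one for every Lie algebroid $F$, integrable or not and unimodular or not, by integrating the Lagrangian over discs mapped into $F$. When $F$ has rank at least two the solutions are critical under all variations with fixed boundary values, and not only under those generated by flows. We find exactly which domains can replace the disc, and the further conditions for criticality on the other domains with boundary. We also show that in general no functional on the space of fields itself has the solutions as its critical points. We determine the distributions on the base against which every Lagrangian integrates to such a functional, and we prove that the equations always admit a variational multiplier if and only if $F$ is unimodular.
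\end{abstract}

\maketitle

\section{Introduction}

Lagrangian Mechanics on a Lie algebroid was introduced by Weinstein~\cite{Weinstein}, who derived its equations from a variational principle in the integrable case. Mart\'{\i}nez~\cite{VCLA} removed the integrability hypothesis by means of the homotopy of paths of Crainic and Fernandes~\cite{CrFe}; see also~\cite{GrGr}.

The corresponding Field Theory was constructed in~\cite{MarVar,MarMulti}. Its data are a surjective morphism $\pi\colon E\to F$, where the Lie algebroid $F\to N$ plays the role of space-time, and a Lagrangian. The fields are the sections of $\pi$ which are morphisms, and the field equations are defined by a multisymplectic form. All this makes sense for every $F$. However, the theorem which identifies the solutions with the critical points of an action~\cite[section~7]{MarMulti} assumes $F=TN$, and the general case is proposed as a problem at the end of that paper. The later accounts known to us, such as~\cite{Survey,MaVi}, also take an ordinary manifold as space-time.

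That theorem has a second limitation. Its proof tests the action on the variations generated by flows of sections, which we call inner. A solution need not be critical under other variations through morphisms, even when $F=TN$. For paths this is the reason for restricting the action to a homotopy class in~\cite{VCLA}. For flat principal connections, Castrill\'on L\'opez, Garc\'{\i}a and Rodrigo~\cite{CaGaRo} showed that the Euler-Poincar\'e problem and the problem of Lagrange have the same critical sections under a cohomological condition.

The purpose of this paper is to remove both limitations. Let $r$ be the rank of $F$. An $r$-form on $F$ can be integrated in two ways: over a morphism $T\Sigma\to F$ with $\dim\Sigma=r$, or over $N$ against a density or a distribution. They lead to different answers.
\begin{itemize}
\item\textsl{Integration over morphisms} always works. A field is a solution if and only if its restriction to every disc in $F$ is critical under inner variations. For $r\geq2$ it is then critical under all variations with fixed boundary values (theorem~\ref{main}). We characterize the critical points on any compact domain with boundary (theorem~\ref{critical}), and the domains which behave like the disc (theorem~\ref{domains}).
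\item\textsl{Integration over the base} works precisely when the distribution is invariant and has full support (theorem~\ref{distribution}). All variations of small support are then allowed, provided that the leaves of $F$ have dimension at least two (theorem~\ref{local}).
\end{itemize}
The restriction in the second case does not come from a bad choice of the action. Even with Lagrangians of any order, a variational multiplier exists for all the field equations over $F$ only when $F$ is unimodular (theorem~\ref{multiplier}). Moreover, there are hyperregular theories whose solutions are not the critical points of any functional on the space of fields (theorem~\ref{nogo}). Thus the problem in~\cite{MarMulti} has a negative answer if the action must be defined on that space, and a positive one, with no hypothesis on $F$, if it is defined on discs.

The paper is arranged in the following way. In section~\ref{preliminaries} we recall the field equations. In section~\ref{variations} we study the variations of a morphism and we construct discs. Section~\ref{variational} contains the variational principle for a general Lie algebroid, and section~\ref{base} deals with actions on the space of fields. Section~\ref{examples} is devoted to examples, and in the last section we say what remains undecided.

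Several of our tools come from elsewhere. Probing a Lie algebroid by morphisms from tangent bundles is the idea behind~\cite{CrFe,Severa}. The linearized morphism equation is the pullback of the deformation complex of Crainic and Moerdijk~\cite{CrMo}, which we split with a connection as in~\cite{ArCr}. The modular class and its relation with integration are due to Evens, Lu and Weinstein~\cite{EvLuWe}, and invariant distributions for foliations appear in~\cite{Haefliger}. Unimodularity is known to govern the principle of symmetric criticality for free group actions~\cite{AnFe,FeTo}, and theorem~\ref{distribution} is an analog of that fact.

\subsection*{Notation}
Everything is smooth, and only the manifolds called $\Sigma$ or $D$ may have a boundary. The base map of a bundle map $\Phi$ is $\ul\Phi$, and $\Phi\pb$ is the pullback of forms. For any Lie algebroid we write $\rho$ for the anchor, $d$ for the differential and $d_\sigma=d\,i_\sigma+i_\sigma d$ for the Lie derivative. A morphism is a vector bundle map whose pullback commutes with $d$. The Lie algebroid of rank zero over $\R$ is denoted by $0_\R$.

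For a flat vector bundle $W$ over a compact oriented $r$-manifold $\Sigma$, we denote by $H^k(\Sigma,\partial\Sigma;W)$ the cohomology of the $W$-valued forms which vanish on $T\partial\Sigma$. It is finite dimensional, and integration makes it dual to $H^{r-k}(\Sigma;W^*)$ (Poincar\'e-Lefschetz duality).

\section{Preliminaries}
\label{preliminaries}

We collect here the facts about Lie algebroids that we need, and we fix the setting, which is that of~\cite{MarMulti}.

\subsection*{Flows and connections}
A compactly supported time-dependent section $\sigma_s$ of a Lie algebroid has a flow $\Xi_s$. It consists of automorphisms, it covers the flow of $\rho(\sigma_s)$, and it satisfies
\begin{equation}\label{flow}
\Xi_0=\id,\qquad \frac{d}{ds}\Xi_s\pb\theta=\Xi_s\pb d_{\sigma_s}\theta
\end{equation}
for every form $\theta$; see~\cite{CrFe,MarMulti}. The same holds over a manifold with boundary if $\sigma_s$ vanishes on the boundary.

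Let $G\to B$ be a Lie algebroid. A $G$-connection on a vector bundle $W\to B$ is a linear operator $\nabla$ from sections of $W$ to $W$-valued 1-forms on $G$ such that $\nabla(f\sigma)=df\otimes\sigma+f\nabla\sigma$. It extends to an operator $d^\nabla$ on $W$-valued forms, and it is flat if $d^\nabla\nabla=0$. In that case the semidirect product $G\ltimes W$ is the Lie algebroid $G\oplus W$ in which $G$ is a subalgebroid, $W$ is abelian with zero anchor, and $[X,\sigma]=\nabla_X\sigma$. A section $\id+y$ of $G\ltimes W\to G$ is a morphism if and only if $d^\nabla y=0$.

\subsection*{Jets and fields}
From now on $\pi\colon E\to F$ is a fiberwise surjective morphism over a surjective submersion $M\to N$, its kernel is $K$, and $r=\rank F\geq1$. A jet at $m\in M$ is a linear right inverse of $\pi_m\colon E_m\to F_{\ul\pi(m)}$, and $\Jpi$ is the manifold of jets. The space of \term{fields} is the set $\Mor$ of morphisms $\Phi\colon F\to E$ with $\pi\circ\Phi=\id$. A field defines a map $\check\Phi\colon N\to\Jpi$ by $\check\Phi(n)=\Phi_n$. As in~\cite{MarMulti}, we are given a Lagrangian $L\in C^\infty(\Jpi)$ and a nowhere vanishing $r$-form $\omega$ on $F$.

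We use adapted coordinates $(x^i,u^A)$ on $M$, a local basis $\{\bar e_a\}$ of $F$ such that $\omega=\bar e^1\wedge\dots\wedge\bar e^r$, and a local basis $\{e_a,e_\alpha\}$ of $E$ in which $e_a$ projects to $\bar e_a$ and the $e_\alpha$ span $K$. When the splitting of the indices is irrelevant we write $q^I$ for $(x^i,u^A)$, and $e_\kappa,e_\lambda,e_\nu$ for elements of the whole basis. Then
\[
dq^I=\rho^I_\kappa e^\kappa,\qquad de^\kappa=-\tfrac12C^\kappa_{\lambda\nu}e^\lambda\wedge e^\nu .
\]
Since $\pi$ is a morphism, $\rho^i_\alpha=0$ and $C^a_{\lambda\beta}=0$, while $\rho^i_a$ and $C^a_{bc}$ are the structure functions of $F$. The jet $\bar e_a\mapsto e_a+y^\alpha_ae_\alpha$ has coordinates $(x^i,u^A,y^\alpha_a)$. We put
\[
p^a_\alpha=\pd{L}{y^\alpha_a},\qquad
Z^\alpha_{a\beta}=C^\alpha_{a\beta}+C^\alpha_{\gamma\beta}y^\gamma_a,\qquad
\omega_a=i_{\bar e_a}\omega,
\]
and $df=f_{|a}\bar e^a$ for a function $f$ on $N$.

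The \term{divergence} of $X\in\Sec(F)$ is defined by $d\,i_X\omega=(\dv X)\,\omega$. Since $d\omega_a=C^b_{ba}\omega$, we have
\[
\dv X=(X^a)_{|a}+C^b_{ba}X^a,\qquad \dv(fX)=f\dv X+\rho(X)f .
\]

\subsection*{Euler-Lagrange equations}
In~\cite[section~6]{MarMulti} the Lagrangian is used to define a multisymplectic form $\Omega_L$ on the prolongation $\mathcal T^E\Jpi$. A field $\Phi$ is a \term{solution} if its prolongation $\Phi^{(1)}$ satisfies $(\Phi^{(1)})\pb i_X\Omega_L=0$ for every section $X$ vertical over $F$. It is shown there, for every $F$, that this holds if and only if the functions
\begin{equation}\label{EL}
\EL_\alpha=\rho^A_\alpha\pd{L}{u^A}+p^a_\beta Z^\beta_{a\alpha}-(p^a_\alpha)_{|a}-C^b_{ba}\,p^a_\alpha
\end{equation}
vanish, where functions on $\Jpi$ are evaluated along $\check\Phi$. We will need no other property of $\Omega_L$.

\section{Variations of a morphism}
\label{variations}

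In this section $\Psi\colon G\to E$ is a morphism over $\psi\colon B\to M$. The Lie algebroid $G\to B$ will be either $F\to N$ or a tangent bundle $T\Sigma\to\Sigma$.

\subsection*{Velocity of a variation}
A \term{variation} of $\Psi$ is a smooth family of morphisms $\Psi_s\colon G\to E$, defined for $s$ near $0$, with $\Psi_0=\Psi$. Its \term{velocity} is the operator $z=\frac{d}{ds}\Psi_s\pb\big|_{s=0}$. It takes forms on $E$ to forms on $G$ of the same degree, and
\[
z(\theta\wedge\theta')=z\theta\wedge\Psi\pb\theta'+\Psi\pb\theta\wedge z\theta'.
\]
A linear operator with these properties is a \term{derivation along} $\Psi$. Locally it is given by the functions $v^I=z(q^I)$ and the 1-forms $z^\kappa=z(e^\kappa)$, which are arbitrary. It is a \term{cocycle} if it commutes with $d$, and it is enough to check this on the $q^I$ and the $e^\kappa$. The velocity of a variation is a cocycle.

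For a section $\sigma$ of $\psi^*E$ we put $\iota_\sigma\theta=\theta(\sigma,\Psi\,\cdot\,,\dots,\Psi\,\cdot\,)$. Then
\[
\delta\sigma=d\circ\iota_\sigma+\iota_\sigma\circ d
\]
is a cocycle. With the notation $\xi^\kappa=\Psi\pb e^\kappa$, its local expression is
\begin{equation}\label{delta}
\delta\sigma(q^I)=\rho^I_\kappa\sigma^\kappa,\qquad
\delta\sigma(e^\kappa)=d\sigma^\kappa+C^\kappa_{\lambda\nu}\xi^\lambda\sigma^\nu .
\end{equation}

Fix a linear connection on the vector bundle $E$, with coefficients $P^\kappa_{I\lambda}$. The forms $w^\kappa=z^\kappa+P^\kappa_{I\lambda}v^I\xi^\lambda$ are the components of a 1-form $w$ on $G$ with values in $\psi^*E$; for a variation, $w$ is the covariant derivative of $\Psi_s$ with respect to $s$. In this way we identify derivations along $\Psi$ with pairs $(v,w)$, where $v\in\Sec(\psi^*TM)$.

\begin{proposition}\label{complex}
There are $G$-connections $\nabla$ on $\psi^*E$ and on $\psi^*TM$ with the following properties.
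\begin{enumerate}
\item $\delta\sigma=(\rho\sigma,\nabla\sigma)$.
\item Every cocycle $(v,w)$ satisfies $\nabla v=\rho w$.
\item A pair $(0,w)$ is a cocycle if and only if $\rho w=0$ and $d^\nabla w=0$.
\item For a $\psi^*E$-valued 1-form $\eta$, the map $\Psi+\eta$ is a morphism if and only if $\rho\eta=0$ and $d^\nabla\eta+\frac12[\eta,\eta]=0$, where the bracket is the pointwise one on $\ker\rho$.
\end{enumerate}
\end{proposition}
\begin{proof}
We take (1) as the definition of $\nabla\sigma$. By~\eqref{delta},
\[
(\nabla\sigma)^\kappa=d\sigma^\kappa+\bigl(C^\kappa_{\lambda\nu}+P^\kappa_{I\lambda}\rho^I_\nu\bigr)\xi^\lambda\sigma^\nu,
\]
so that this is a $G$-connection. For any $z=(v,w)$, the operator $dz-zd$ obeys the Leibniz rule on functions, and hence it defines a 1-form with values in $\psi^*TM$. Its components are
\[
(dz-zd)(q^I)=dv^I+\Bigl(\rho^I_\kappa P^\kappa_{J\lambda}-\pd{\rho^I_\lambda}{q^J}\Bigr)\xi^\lambda v^J-\rho^I_\kappa w^\kappa .
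\]
We define $\nabla v$ as the value of this form for $w=0$, and (2) follows.

If $v=0$, then $(dz-zd)(e^\kappa)=dw^\kappa+C^\kappa_{\lambda\nu}\xi^\lambda\wedge w^\nu$, which equals $(d^\nabla w)^\kappa$ when $\rho w=0$. This proves (3). Finally, $\Psi$ is a morphism, that is, $d\psi^I=\rho^I_\kappa\xi^\kappa$ and $d\xi^\kappa+\frac12C^\kappa_{\lambda\nu}\xi^\lambda\wedge\xi^\nu=0$. Replacing $\xi$ by $\xi+\eta$ in these equations we get (4).
\end{proof}

\subsection*{Inner variations}
Consider the product Lie algebroid $G\times E\to B\times M$. Let $\tilde\sigma_s$ be a compactly supported time-dependent section of it which has no component in $G$ and vanishes over $\partial B\times M$, and let $\Xi_s$ be its flow. Since $d_{\tilde\sigma_s}\circ\pr_1\pb=0$, formula~\eqref{flow} gives $\pr_1\circ\,\Xi_s=\pr_1$. When $G=T\Sigma$ the flow therefore preserves the subalgebroid $T\partial\Sigma\times E$. It is the identity there, because every form $d_{\tilde\sigma_s}\theta$ restricts to zero on this subalgebroid.

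\begin{definition}
The family $\Psi_s=\pr_2\circ\,\Xi_s\circ(\id,\Psi)$ is said to be an \term{inner variation} of $\Psi$. It is \term{vertical} if $\tilde\sigma_s$ takes values in $K$.
\end{definition}

By~\eqref{flow}, its velocity is $\delta\sigma$, with $\sigma(b)=\tilde\sigma_0(b,\psi(b))$. In the vertical case $d_{\tilde\sigma_s}\circ(\pi\circ\pr_2)\pb=0$, so that $\pi\circ\Psi_s=\pi\circ\Psi$. In particular, the vertical inner variations of a field are curves in $\Mor$, and they have the same velocities as the variations used in~\cite{MarMulti}.

Every compactly supported section $\sigma$ of $\psi^*E$ which vanishes on $\partial B$ arises in this way. Indeed, with a partition of unity we can write it as a finite sum
\begin{equation}\label{extension}
\sigma(b)=\sum_jf_j(b)\,\zeta_j(\psi(b)),
\end{equation}
where the $\zeta_j$ are compactly supported sections of $E$ and the functions $f_j$ vanish wherever $\sigma$ does. We then take $\tilde\sigma(b,m)=\sum_jf_j(b)\zeta_j(m)$. The resulting variation is constant outside the support of $\sigma$. If $\sigma$ takes values in $K$ we can choose the $\zeta_j$ in $K$, and the variation is vertical.

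\subsection*{Domains and discs}
In what follows $\Sigma$ is a compact connected oriented manifold of dimension $r$, whose boundary may be empty, and $D$ is a closed ball in $\R^r$.

\begin{definition}
A \term{domain} in $F$ is a fiberwise invertible morphism $\Gamma\colon T\Sigma\to F$. It is a \term{disc} if $\Sigma=D$.
\end{definition}

The next result can be deduced from the local integrability of Lie algebroids~\cite{CrFe}. We prove it directly, by iterating a construction used for paths in~\cite{VCLA}.

\begin{proposition}\label{discs}
For every $n\in N$ there is a disc $\Gamma$ in $F$ with $\ul\Gamma(0)=n$.
\end{proposition}
\begin{proof}
Choose compactly supported sections $X_1,\dots,X_r$ of $F$ which form a basis at $n$. We construct morphisms $\Gamma_k\colon T\R^k\to F$ by induction, starting from the map $\Gamma_0$ whose image is $0_n$. Let $\Xi_t$ be the flow of $X=X_{k+1}$. At the point $(b,t)\in\R^k\times\R$ we put
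\[
\Gamma_{k+1}(Y+c\,\partial_t)=\Xi_t(\Gamma_kY)+c\,X\bigl(\ul\Xi_t(\ul\Gamma_k(b))\bigr).
\]
If we write $\theta_t=\Gamma_k\pb\Xi_t\pb\theta$, then $\Gamma_{k+1}\pb\theta=\theta_t+dt\wedge(i_X\theta)_t$. Hence, by~\eqref{flow},
\[
d\,\Gamma_{k+1}\pb\theta=(d\theta)_t+dt\wedge(d_X\theta-d\,i_X\theta)_t=\Gamma_{k+1}\pb d\theta ,
\]
and $\Gamma_{k+1}$ is a morphism. At the origin $\Gamma_r$ takes the coordinate basis to the basis $X_1(n),\dots,X_r(n)$, so that it is fiberwise invertible over a small ball.
\end{proof}

\section{The variational principle}
\label{variational}

We now define the action, compute its first variation, and compare arbitrary variations with inner ones.

\subsection*{The action}
A vector bundle map $\Psi\colon G\to E$ is \term{transversal} if $\Gamma=\pi\circ\Psi$ is fiberwise invertible. It then defines a map $\check\Psi\colon B\to\Jpi$ and an $r$-form on $G$ by
\[
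\check\Psi(b)=\Psi_b\circ\Gamma_b^{-1},\qquad \Lag(\Psi)=(L\circ\check\Psi)\,\Gamma\pb\omega .
\]

\begin{definition}
The \term{action} of a transversal morphism $\Psi\colon T\Sigma\to E$ is
\[
\Act(\Psi)=\int_\Sigma\Lag(\Psi).
\]
We say that $\Psi$ is \term{critical} if $\frac{d}{ds}\Act(\Psi_s)\big|_{s=0}=0$ for every variation with fixed boundary values, that is, such that the restriction of $\Psi_s$ to $T\partial\Sigma$ does not depend on $s$. We say that $\Psi$ is \term{weakly critical} if this holds for inner variations.
\end{definition}

Transversality is an open condition, so that $\Act(\Psi_s)$ is defined for small $s$. Inner variations have fixed boundary values, and hence critical implies weakly critical. Notice that we do not require $\pi\circ\Psi_s$ to be constant.

\subsection*{First variation}
Let $\Psi\colon G\to E$ be a transversal morphism. The forms $\epsilon^a=\Gamma\pb\bar e^a$ are a local basis of $G^*$. We put $\epsilon=\Gamma\pb\omega$ and $\epsilon_a=\Gamma\pb\omega_a$, and we evaluate functions on $\Jpi$ along $\check\Psi$. Then
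\[
\xi^a=\epsilon^a,\qquad \xi^\alpha=y^\alpha_a\epsilon^a,\qquad d\epsilon_a=C^b_{ba}\epsilon .
\]
If we write $df=f_{|a}\epsilon^a$ for functions on $B$, formula~\eqref{EL} defines functions $\EL_\alpha(\Psi)$. For a field $\Phi$ and a domain $\Gamma$, the morphism $\Psi=\Phi\circ\Gamma$ is transversal and $\check\Psi=\check\Phi\circ\ul\Gamma$. Since $(f\circ\ul\Gamma)_{|a}=f_{|a}\circ\ul\Gamma$, we obtain
\begin{equation}\label{natural}
\EL_\alpha(\Phi\circ\Gamma)=\EL_\alpha(\Phi)\circ\ul\Gamma .
\end{equation}

Consider a family of vector bundle maps through $\Psi$, not necessarily morphisms, with velocity $z$. Differentiating $\xi^\alpha=y^\alpha_a\epsilon^a$ and $\epsilon=\epsilon^1\wedge\dots\wedge\epsilon^r$ we get $\dot y^\alpha_a\epsilon=(z^\alpha-y^\alpha_bz^b)\wedge\epsilon_a$ and $\dot\epsilon=z^a\wedge\epsilon_a$. Therefore the derivative of $\Lag(\Psi_s)$ at $s=0$ is
\begin{equation}\label{ell}
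\ell(z)=\pd{L}{q^I}v^I\epsilon+z^\kappa\wedge J_\kappa,
\end{equation}
where
\[
J_\alpha=p^a_\alpha\epsilon_a,\qquad J_b=(L\delta^a_b-p^a_\alpha y^\alpha_b)\epsilon_a .
\]
Every derivation along $\Psi$ is locally the velocity of such a family, so that $\ell$ is a globally defined linear map on derivations. In particular $\ell(0,w)=w\wedge J$, and this shows that $J$ is a globally defined $(r-1)$-form with values in $\psi^*E^*$. We call it the \term{momentum} of $\Psi$.

\begin{proposition}\label{first}
For every section $\sigma$ of $\psi^*E$ we have
\[
\ell(\delta\sigma)=\EL_\alpha(\Psi)\,(\sigma^\alpha-y^\alpha_a\sigma^a)\,\epsilon+d\pai{J}{\sigma}.
\]
\end{proposition}
\begin{proof}
By transversality $\psi^*E=\psi^*K\oplus\Psi(G)$, and we treat the two summands separately. If $\sigma=\sigma^\alpha e_\alpha$, then~\eqref{delta} gives $\delta\sigma(x^i)=0$, $\delta\sigma(e^a)=0$ and $\delta\sigma(e^\alpha)=d\sigma^\alpha+Z^\alpha_{a\beta}\sigma^\beta\epsilon^a$. Thus
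\begin{align*}
\ell(\delta\sigma)&=\Bigl(\rho^A_\alpha\pd{L}{u^A}+p^a_\beta Z^\beta_{a\alpha}\Bigr)\sigma^\alpha\epsilon+p^a_\alpha\,d\sigma^\alpha\wedge\epsilon_a,\\
d\pai{J}{\sigma}&=\bigl((p^a_\alpha)_{|a}+C^b_{ba}p^a_\alpha\bigr)\sigma^\alpha\epsilon+p^a_\alpha\,d\sigma^\alpha\wedge\epsilon_a,
\end{align*}
and the difference is $\EL_\alpha\sigma^\alpha\epsilon$.

If $\sigma=\Psi(X)$ with $X\in\Sec(G)$, then $\sigma^\alpha=y^\alpha_a\sigma^a$ and $\pai{J}{\sigma}=i_X\Lag(\Psi)$. Moreover $\delta\sigma=d_X\circ\Psi\pb$. Near an interior point of $B$ this is the velocity of $\Psi\circ\Xi_s$, where $\Xi_s$ is the local flow of $X$. From the definition of $\Lag$ we have $\Lag(\Psi\circ\Xi_s)=\Xi_s\pb\Lag(\Psi)$. Since this is a form of top degree, $\ell(\delta\sigma)=d_X\Lag(\Psi)=d\,i_X\Lag(\Psi)$. The identity extends to the boundary by continuity.
\end{proof}

\begin{proposition}\label{weak}
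A transversal morphism $\Psi\colon T\Sigma\to E$ is weakly critical if and only if $\EL_\alpha(\Psi)=0$. It is enough to test vertical inner variations.
\end{proposition}
\begin{proof}
An inner variation has velocity $\delta\sigma$ with $\sigma=0$ on $\partial\Sigma$. By proposition~\ref{first} and Stokes' theorem, the derivative of the action is $\int_\Sigma\EL_\alpha(\sigma^\alpha-y^\alpha_a\sigma^a)\epsilon$. Every section of $\psi^*K$ supported in the interior comes from a vertical inner variation, and the result follows.
\end{proof}

\subsection*{Arbitrary variations}
Let $\Psi\colon T\Sigma\to E$ be a morphism. The connections in proposition~\ref{complex} are now ordinary connections on $\Sigma$, and by (1) and (2) they satisfy $\nabla(\rho\sigma)=\rho\nabla\sigma$. Thus $\rho\colon\psi^*E\to\psi^*TM$ commutes with parallel transport. It follows that it has constant rank, and that its kernel $\g$ and its cokernel $\n$ are vector bundles with connection. We call $\g$ the \term{isotropy bundle} of $\Psi$. It is flat, as we see by applying (3) to the cocycle $\delta\sigma=(0,\nabla\sigma)$ for $\sigma\in\Sec(\g)$.

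\begin{proposition}\label{decomposition}
Let $z=(v,w)$ be the velocity of a variation of $\Psi$ with fixed boundary values.
\begin{enumerate}
\item The class of $v$ is a parallel section of $\n$. It vanishes if $\partial\Sigma\neq\emptyset$.
\item If this class vanishes, then $z=\delta\sigma+(0,w')$, where $\sigma$ vanishes on $\partial\Sigma$ and $w'$ is a closed $\g$-valued 1-form which vanishes on $T\partial\Sigma$.
\item If $\partial\Sigma\neq\emptyset$ and $H^1(\Sigma,\partial\Sigma;\g)=0$, then $z$ is the velocity of an inner variation.
\end{enumerate}
\end{proposition}
\begin{proof}
The boundary condition gives $v=0$ on $\partial\Sigma$ and $w=0$ on $T\partial\Sigma$. Then (1) follows from $\nabla v=\rho w$, because $\Sigma$ is connected. For (2), choose a right inverse of $\rho$ over its image and apply it to $v$. We get a section $\sigma$ which vanishes on $\partial\Sigma$ and satisfies $\rho\sigma=v$. The cocycle $z-\delta\sigma=(0,w-\nabla\sigma)$ has the required form by proposition~\ref{complex}. In case (3) we have $w'=\nabla\sigma'$ for a section $\sigma'$ of $\g$ which vanishes on $\partial\Sigma$, and hence $z=\delta(\sigma+\sigma')$.
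\end{proof}

\subsection*{Equations for critical morphisms}
We can now state our main result.

\begin{theorem}\label{main}
Let $F$ be any Lie algebroid and let $\Phi\in\Mor$. The following conditions are equivalent:
\begin{enumerate}
\item For every domain $\Gamma$ in $F$, the morphism $\Phi\circ\Gamma$ is weakly critical.
\item The components of $\Phi$ satisfy the partial differential equations
\[
\Bigl(\pd{L}{y^\alpha_a}\Bigr)_{|a}+C^b_{ba}\pd{L}{y^\alpha_a}=\pd{L}{y^\beta_a}Z^\beta_{a\alpha}+\rho^A_\alpha\pd{L}{u^A}.
\]
\item $(\Phi^{(1)})\pb i_X\Omega_L=0$ for every section $X$ vertical over $F$.
\end{enumerate}
If $r\geq2$, they are also equivalent to the following one:
\begin{enumerate}
\setcounter{enumi}{3}
\item For every disc $\Gamma$ in $F$, the morphism $\Phi\circ\Gamma$ is critical, that is, critical under all variations with fixed boundary values.
\end{enumerate}
\end{theorem}
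\begin{proof}
The equivalence of (2) and (3) was recalled in section~\ref{preliminaries}. By~\eqref{natural} and proposition~\ref{weak}, $\Phi\circ\Gamma$ is weakly critical if and only if the equations in (2) hold on the image of $\ul\Gamma$. By proposition~\ref{discs} the images of the discs cover $N$. Hence (1) is equivalent to (2), and (4) implies (2).

A flat bundle over $D$ is trivial, and $H^1(D,\partial D;\R)=0$ for $r\geq2$. By proposition~\ref{decomposition}, every variation of $\Phi\circ\Gamma$ with fixed boundary values has the velocity of an inner one. By~\eqref{ell} the derivative of the action depends only on the velocity. Hence (1) implies (4).
\end{proof}

\subsection*{Other domains}
On a general domain a critical morphism satisfies some conditions besides the field equations. Suppose that $\EL_\alpha(\Psi)=0$. For $\sigma\in\Sec(\g)$, proposition~\ref{first} reads $\nabla\sigma\wedge J=d\pai{J}{\sigma}$. Thus the restriction of the momentum to $\g$ is closed, and it defines a class in $H^{r-1}(\Sigma;\g^*)$. The new conditions concern this class.

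\begin{theorem}\label{critical}
Assume that $\partial\Sigma\neq\emptyset$, or that $E$ is transitive. A transversal morphism $\Psi\colon T\Sigma\to E$ is critical if and only if $\EL_\alpha(\Psi)=0$ and
\[
\int_\Sigma\dot\eta_0\wedge J=0
\]
for every smooth curve $\eta_s$ of $\g$-valued 1-forms which vanish on $T\partial\Sigma$ and satisfy
\[
\eta_0=0,\qquad d^\nabla\eta_s+\tfrac12[\eta_s,\eta_s]=0 .
\]
\end{theorem}
\begin{proof}
By proposition~\ref{complex}, $\Psi+\eta_s$ is a variation with fixed boundary values, and its velocity is $(0,\dot\eta_0)$. Together with proposition~\ref{weak}, this shows that the conditions are necessary.

Conversely, let $\Psi_s$ be any variation with fixed boundary values, with base maps $\psi_s$. We claim that the rank of $\rho$ at $\psi_s(b)$ is constant and that $\partial\psi_s/\partial s$ lies in the image of $\rho$. This is clear if $E$ is transitive. If $\partial\Sigma\neq\emptyset$, the rank does not depend on $b$, and at a boundary point it does not depend on $s$. The second assertion is proposition~\ref{decomposition}(1) applied to each $\Psi_s$.

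Using a right inverse of $\rho$ which depends smoothly on $(s,b)$, we obtain sections $\sigma_s$ of $\psi_s^*E$ which vanish on $\partial\Sigma$ and satisfy $\rho\sigma_s=\partial\psi_s/\partial s$. For $s$ in a compact interval we extend them as in~\eqref{extension}, with coefficients $f_j(s,b)$, to a time-dependent section of $T\Sigma\times E$. Its flow $\Xi_s$ preserves $\pr_1$ and is the identity on $T\partial\Sigma\times E$. By uniqueness of integral curves, its base map takes $(b,\psi(b))$ to $(b,\psi_s(b))$. Therefore
\[
\Xi_s^{-1}\circ(\id,\Psi_s)=(\id,\Psi+\eta_s),
\]
where $\Psi+\eta_s$ is a morphism over $\psi$ which agrees with $\Psi$ on $T\partial\Sigma$. By proposition~\ref{complex}, $\eta_s$ is a curve as in the statement. Differentiating $\Psi_s=\pr_2\circ\,\Xi_s\circ(\id,\Psi+\eta_s)$, we find that the velocity of $\Psi_s$ is $\delta\sigma_0+(0,\dot\eta_0)$. When $\EL_\alpha(\Psi)=0$, the derivative of the action is thus $\int_\Sigma\dot\eta_0\wedge J$.
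\end{proof}

\begin{remark}\label{finite}
The integral depends only on the cohomology class of $\dot\eta_0$, so that at most $\dim H^1(\Sigma,\partial\Sigma;\g)$ of these conditions are independent. When $\Sigma$ is closed and $E$ is not transitive, a variation can also move across the leaves of $E$. The proof of proposition~\ref{decomposition} applies to any linear combination of velocities. It shows that criticality then amounts to the field equations and at most $\dim H^1(\Sigma;\g)+\rank\n$ further scalar conditions.
\end{remark}

\begin{theorem}\label{domains}
For a given $\Sigma$, the following conditions are equivalent:
\begin{enumerate}
\item For all $F$, $E$ and $L$, every weakly critical morphism $T\Sigma\to E$ is critical.
\item $\partial\Sigma\neq\emptyset$, and $H^1(\Sigma,\partial\Sigma;W)=0$ for every flat vector bundle $W$.
\end{enumerate}
If (2) fails, then (1) fails already for $F=TN$ and variations through sections of $\pi$.
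\end{theorem}
\begin{proof}
That (2) implies (1) follows from proposition~\ref{decomposition}. For the converse, let $N$ be $\Sigma$ with an open collar attached to its boundary, and let $F=TN$.

If $\partial\Sigma=\emptyset$, take $E=TN\times0_\R$ and $L=u$, the coordinate on $\R$. The fields are the constants $u$. All of them are solutions, because $K=0$, and none is critical, because $\Act=u\int_\Sigma\omega$.

Suppose now that a closed form $w$ represents a nonzero class in $H^1(\Sigma,\partial\Sigma;W)$. We extend $W$ to a flat bundle over $N$. By duality there is a closed $W^*$-valued $(r-1)$-form $j$ on $N$ with $\int_\Sigma w\wedge j\neq0$. Take $E=TN\ltimes W$ and define $L$ by $L(y)\,\omega=y\wedge j$. Let $\Psi$ be the inclusion of $T\Sigma$, given by $y=0$. For $\sigma\in\Sec(W)$ we have $\ell(\delta\sigma)=\nabla\sigma\wedge j=d\pai{j}{\sigma}$, so that $\Psi$ is weakly critical. But $\Psi+sw$ is a variation with fixed boundary values, and $\Act(\Psi+sw)=s\int_\Sigma w\wedge j$.
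\end{proof}

An interval does not satisfy (2). Hence the hypothesis $r\geq2$ for condition (4) of theorem~\ref{main} cannot be dropped.

\subsection*{Conservation laws and Hamilton equations}
Noether's theorem in~\cite{MarMulti} associates to a symmetry and a solution a closed $(r-1)$-form $\lambda$ on $F$. It is pointed out there that this form has no integral interpretation for general $F$. Domains provide one: by Stokes' theorem, $\int_{\partial\Sigma}\Gamma\pb\lambda=0$ for every domain $\Gamma$.

Our results also cover the Hamiltonian formalism. An $r$-form $\Theta$ on $E$ defines a Lagrangian by $L(\phi)\,\omega=\phi\pb\Theta$. Then $\Lag(\Psi)=\Psi\pb\Theta$, $\ell(z)=z\Theta$ and $\pai{J}{\sigma}=\iota_\sigma\Theta$. For vertical $\sigma$, proposition~\ref{first} becomes $\EL_\alpha\sigma^\alpha\epsilon=\iota_\sigma d\Theta$. Now replace $E$ by the Lie algebroid $\mathcal T^E\mathcal V^*\pi$ of~\cite[section~8]{MarMulti}, and take as $\Theta$ the form $\Theta_h$ defined there. The field equations are then the Hamilton equations $\Lambda\pb i_Xd\Theta_h=0$. By theorem~\ref{main} they are variational for every $F$, with action $\int_\Sigma\Psi\pb\Theta_h$.

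\section{Actions on the space of fields}
\label{base}

A variation of $\Phi\circ\Gamma$ need not come from a variation of $\Phi$. In this section we study whether the solutions are the critical points of a functional defined on $\Mor$ itself.

We will often use the product $E=F\times TQ$, where $Q$ is a manifold. Its fields are the maps $u\colon N\to Q$, with $y^A_a=(u^A)_{|a}$, and~\eqref{EL} reduces to
\begin{equation}\label{sigma}
\EL_A=\pd{L}{u^A}-\dv(p^a_A\bar e_a).
\end{equation}
For $Q=\R^k$, the vertical inner variations have the same velocities as the curves $u+sf$ with $f$ compactly supported.

\subsection*{Invariant distributions}
Let $T$ be a distribution on $N$, that is, a continuous linear form on $C^\infty_c(N)$. We say that $T$ is \term{invariant} if $T(\dv X)=0$ for every compactly supported section $X$ of $F$.

A positive density $\mu$ on $N$ defines a distribution. It also defines the \term{modular form} $\vartheta_\mu\in\Sec(F^*)$ of~\cite{EvLuWe}, by $\vartheta_\mu(X)=\dv_\mu\rho(X)-\dv X$, where $\dv_\mu$ is the ordinary divergence. For compactly supported $X$ we have
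\begin{equation}\label{stokes}
\int_N(\dv X)\,\mu=-\int_N\vartheta_\mu(X)\,\mu ,
\end{equation}
so that $\mu$ is invariant if and only if $\vartheta_\mu=0$. The Lie algebroid $F$ is \term{unimodular} if it has an invariant positive density.

We consider the functional $\Act_T(\Phi)=T(L\circ\check\Phi)$. When $N$ is not compact, only its increments along variations which are constant outside a compact set are defined. Its derivative along such a variation is $T(\ell(z)/\omega)$. A field is \term{weakly critical} for $\Act_T$ if this vanishes for all vertical inner variations. It is \term{locally critical} if every point of $N$ has a neighborhood $U$ such that this vanishes for all variations in $\Mor$ which are constant outside a compact subset of $U$.

\begin{theorem}\label{distribution}
For a distribution $T$ on $N$, the following conditions are equivalent:
\begin{enumerate}
\item For all $E$ and $L$, the solutions are exactly the weakly critical points of $\Act_T$.
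\item $T$ is invariant and its support is $N$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (2). Every $(r-1)$-form on $F$ is of the form $i_X\omega$. Hence, by proposition~\ref{first}, $T(\ell(\delta\sigma)/\omega)=T(\EL_\alpha\sigma^\alpha)$ for vertical $\sigma$ with compact support. This vanishes on a solution. If some $\EL_\alpha$ has no zeros on an open set, then $\EL_\alpha\sigma^\alpha$ can be any test function supported there, and $T$ does not annihilate all of them.

Assume (1), and take $E=F\times T\R$. For a compactly supported section $X$ of $F$, let $L=X^ay_a+u\dv X$. By~\eqref{sigma} every field is a solution. Since $L\circ\check\Phi=\dv(uX)$, we get $T(\dv(fX))=0$ for every test function $f$. Taking $f=1$ near the support of $X$ we see that $T$ is invariant. Finally, suppose that a test function $h\neq0$ is supported outside the support of $T$. For $L=hu$ every field is weakly critical, but $\EL=h$ and there are no solutions.
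\end{proof}

\subsection*{Variations of small support}
We use the following consequence of the local splitting theorem~\cite{Fernandes}. If the anchor of $F$ has rank at least two at $n$, then $n$ is the center of a coordinate cube $U=(-1,1)^{\dim N}$ over which there are sections $X_1,X_2$ of $F$ with $\rho(X_k)=\partial/\partial x^k$.

\begin{proposition}\label{poincare}
Let $U$ be such a cube and let $\Phi$ be a field. Every cocycle along $\Phi$ with compact support in $U$ is of the form $\delta\sigma$, where $\sigma$ has compact support in $U$.
\end{proposition}
\begin{proof}
Let $z=(v,w)$ be supported in the cube $[-c,c]^{\dim N}$, with $c<1$. The equation $\nabla_{X_1}\sigma=w(X_1)$ is a linear ordinary differential equation along the $x^1$-lines. Let $\sigma$ be its solution on $U$ which vanishes for $x^1<-c$. The cocycle $(v',w')=z-\delta\sigma$ vanishes for $x^1<-c$ and satisfies $w'(X_1)=0$.

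By proposition~\ref{complex}(2), $\nabla_{X_1}v'=0$, so that $v'=0$. By proposition~\ref{complex}(3), $d^\nabla w'=0$. Evaluating this on $(X_1,\bar e_a)$ we get
\[
\nabla_{X_1}\bigl(w'(\bar e_a)\bigr)=w'([X_1,\bar e_a]).
\]
This is a homogeneous linear system along the $x^1$-lines, and hence $w'=0$. Thus $z=\delta\sigma$ on $U$.

By construction, $\sigma$ vanishes where $x^1<-c$ and where $|x^i|>c$ for some $i\geq2$. On the region $x^1>c$ we have $\nabla_{X_2}\sigma=w(X_2)=0$. Every $x^2$-line in this region contains points with $|x^2|>c$, so that $\sigma$ vanishes there too.
\end{proof}

\begin{theorem}\label{local}
Let $T$ be an invariant distribution with support $N$. If the anchor of $F$ has rank at least two at every point, then for all $E$ and $L$ the solutions are exactly the locally critical points of $\Act_T$. If the anchor has constant rank $0$ or $1$, this fails for some $E$ and $L$.
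\end{theorem}
\begin{proof}
The proof of theorem~\ref{distribution} shows that a locally critical field is a solution, because $\sigma$ can be taken there with small support. Conversely, by proposition~\ref{poincare}, a variation which is constant outside a compact subset of $U$ has velocity $\delta\sigma$ with $\sigma$ compactly supported. On a solution $\ell(\delta\sigma)=d\pai{J}{\sigma}$, and the derivative of $\Act_T$ vanishes by invariance.

If the anchor is zero, take $E=F\times0_\R$ and $L=u$. Every function $u$ on $N$ is a field and a solution, and the derivative of $\Act_T$ along $u+sf$ is $T(f)$.

If the anchor has rank one, suppose first that the line bundle $\rho(F)$ is orientable. Choose $X\in\Sec(F)$ with $\rho(X)$ nowhere zero, and let $\tau$ be the 1-form which vanishes on $\ker\rho$ and satisfies $\tau(X)=1$. Every multiple of $\tau$ is closed, because it is a pullback from the Lie algebroid $\rho(F)$, which has rank one. Hence $\nabla=d+(\dv X)\tau$ is a flat $F$-connection on the trivial line bundle $W$. Take $E=F\ltimes W$ and $L=y(X)$. By~\eqref{EL}, $\EL=(\dv X)\tau(X)-\dv X=0$ for every field. The forms $y=sf\tau$ are fields, and along them the derivative of $\Act_T$ is again $T(f)$. If $\rho(F)$ is not orientable, $X$ and $\tau$ can be chosen up to a common sign, and the same formulas apply with $W$ the orientation line bundle of $\rho(F)$.

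In all cases every nonempty open set supports a test function $f$ with $T(f)\neq0$, so that we have a solution which is not locally critical.
\end{proof}

\subsection*{The inverse problem}
When $F$ is not unimodular one may still look for an action of a different kind. The following observation will be used to rule it out. Let $\chi$ be a section of $F$ with $\rho(\chi)=0$ and let $\beta$ be a 1-form on $Q$. On every field of $F\times TQ$ we have $y^A_a\chi^a=\rho(\chi)u^A=0$. Therefore, by~\eqref{sigma},
\begin{equation}\label{force}
L=\beta_A(u)\,y^A_a\chi^a\qquad\text{gives}\qquad\EL_A=-(\dv\chi)\,\beta_A(u),
\end{equation}
whether or not $\beta$ is closed.

\begin{theorem}\label{nogo}
Let $F$ be any Lie algebra which is not unimodular, and let $E=F\times TS^2$, so that $\Mor=S^2$. There is a hyperregular Lagrangian whose set of solutions is not the critical set of any differentiable function on $\Mor$, nor the zero set of any closed 1-form.
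\end{theorem}
\begin{proof}
Here $N$ is a point, and a field is a point of $S^2$ together with $y=0$. Every tangent vector to $S^2$ comes from a vertical inner variation, so that all notions of critical point agree with the usual one.

Choose $\chi\in F$ with $\dv\chi=-\operatorname{tr}\operatorname{ad}_\chi\neq0$. Choose a 1-form $\beta$ on $S^2$ with exactly one zero, for instance the metric dual of the generator of a translation of the Riemann sphere. Using metrics on $F$ and $S^2$, put $L=\frac12|y|^2+\beta(y(\chi))$. The Legendre map is an affine isomorphism on each fiber, so that $L$ is hyperregular. The quadratic term does not contribute to~\eqref{sigma} at $y=0$. By~\eqref{force} there is exactly one solution. But a function on $S^2$ has at least two critical points, and a closed 1-form on $S^2$ is exact.
\end{proof}

For a general $F$ we consider the classical multiplier problem. Take $Q=\R^k$ and fix a positive density $\mu_0$ on $N$. We say that the equations of $L$ admit a \term{variational multiplier} if there are a function $L'$ and an everywhere invertible matrix of functions $m^B_A$, both on an ordinary jet space of maps $N\to\R^k$ of some finite order, such that the variational derivative of $\int_NL'\mu_0$ is $m^B_A\EL_B$. They may depend on derivatives in all directions, not only along the leaves of $F$.

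\begin{theorem}\label{multiplier}
The following conditions are equivalent:
\begin{enumerate}
\item $F$ is unimodular.
\item There is a positive density $\mu$ such that, for all $E$ and $L$, the solutions are exactly the weakly critical points of $\int_N(L\circ\check\Phi)\,\mu$.
\item For every $k$, the equations of every Lagrangian on $F\times T\R^k$ admit a variational multiplier.
\end{enumerate}
\end{theorem}
\begin{proof}
The equivalence of (1) and (2) is a case of theorem~\ref{distribution}. If $\mu$ is invariant, the proof of that theorem shows that $L'=(\mu/\mu_0)L$ has variational derivative $(\mu/\mu_0)\EL_A$. Hence (1) implies (3).

Assume (3). By the symmetry of second derivatives, the linearization of a variational derivative is formally self-adjoint with respect to $\mu_0$. At a solution $u$ this linearization is $m(u)$ times the linearization of $\EL$. We apply this to two Lagrangians.

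Choose a metric on $F$, with associated isomorphism $\sharp\colon F^*\to F$. First take $k=1$ and $L=\frac12|y|^2$, so that $\EL(u)=-\Delta u$ with $\Delta u=\dv(du^\sharp)$. At the solution $u=0$ the multiplier is a nowhere vanishing function $m(0)$ on $N$, whose sign is locally constant. Thus $\Delta$ is formally self-adjoint with respect to the positive density $\mu=|m(0)|\mu_0$. Put $\vartheta=\vartheta_\mu$ and $\chi=\vartheta^\sharp$. Formula~\eqref{stokes} with $X=f\,dh^\sharp$ gives
\[
\int_Nf\,\Delta h\;\mu=-\int_N\pai{df}{dh}\,\mu-\int_Nf\,\rho(\chi)h\;\mu
\]
for all test functions $f$ and $h$. Hence the vector field $\rho(\chi)$ is formally self-adjoint. Its adjoint is $-\rho(\chi)$ plus an operator of order zero, and therefore $\rho(\chi)=0$. From the definition of $\vartheta$ we then get $\dv\chi=-\vartheta(\chi)=-|\vartheta|^2$.

Now take $k=2$ and the Lagrangian~\eqref{force} with this $\chi$ and with $\beta=u^1u^2\,du^1$. Then $\EL_1=|\vartheta|^2u^1u^2$ and $\EL_2=0$. Let $m^B_A$ be a multiplier for these equations. The constant maps $(t,0)$ and $(0,t)$ are solutions, and the linearizations of $m^B_A\EL_B$ at them are the matrices
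\[
t|\vartheta|^2\begin{pmatrix}0&m^1_1(t,0)\\0&m^1_2(t,0)\end{pmatrix}
\qquad\text{and}\qquad
t|\vartheta|^2\begin{pmatrix}m^1_1(0,t)&0\\m^1_2(0,t)&0\end{pmatrix}.
\]
Both are symmetric, so that $|\vartheta|^2m^1_1(t,0)=|\vartheta|^2m^1_2(0,t)=0$ for $t\neq0$. Letting $t\to0$ we find $|\vartheta|^2m^1_A(0,0)=0$ for $A=1,2$. Since the multiplier is invertible, $\vartheta=0$, and $F$ is unimodular.
\end{proof}

\section{Examples}
\label{examples}

\subsection*{Tangent bundles}
For $F=TN$ a domain is the tangent map of an immersion $\Sigma\to N$. If $\Sigma\subset N$, then $\Act$ restricts on sections of $\pi$ to the action of~\cite{MarMulti}. Here $\g\subset\psi^*K$, so that the necessity part of theorem~\ref{critical} only uses variations through sections. That theorem therefore describes the critical points of the original action with fixed boundary values.

The theorem in~\cite[section~7]{MarMulti} is correct if critical is read as weakly critical. By theorem~\ref{local} it is also correct for $\dim N\geq2$ if critical is read as locally critical. It does not hold for arbitrary curves in $\Mor$. For instance, let $N$ be a flat torus, $E=TN\ltimes W$ with $W$ the trivial flat line bundle, and $L=\frac12|y|^2$. The fields are the closed 1-forms and the solutions are the harmonic ones. The variation $(1+s)y$ shows that only $y=0$ is critical.

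\subsection*{Obstructed variations}
The nonlinear equation in theorem~\ref{critical} cannot be replaced by its linearization. Let $H\subset SU(2)$ be the binary octahedral group. It acts on $\R^3$ and on $T^3=\R^3/\mathbb Z^3$ by the rotations of the cube, and freely on $S^3$. Put $N=\Sigma=(T^3\times S^3)/H$, and let $\g$ be the associated flat bundle of Lie algebras with fiber $(\R^3,\times)$. Then $E=T\Sigma\oplus\g$, with $[X,\sigma]=\nabla_X\sigma$ and the pointwise bracket on $\g$, is a transitive Lie algebroid.

The space $H^1(\Sigma;\g)=\operatorname{End}_H(\R^3)$ is spanned by the class of $w=(dx^1,dx^2,dx^3)$. The form $[w,w]$ is not exact, because it lifts to a nonzero constant form on $T^3$. A curve $\eta_s$ as in theorem~\ref{critical} satisfies $d^\nabla\dot\eta_0=0$ and $d^\nabla\ddot\eta_0+[\dot\eta_0,\dot\eta_0]=0$, so that $\dot\eta_0$ must be exact. Choose a closed $\g^*$-valued 5-form $j$ with $\int_\Sigma w\wedge j\neq0$, and put $L\omega=y\wedge j$. As in the proof of theorem~\ref{domains}, $y=0$ is a solution, and its momentum restricts to $j$ on $\g$. This solution is critical, although the first variation does not vanish on the cocycle $(0,w)$.

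\subsection*{Lie algebras and foliations}
If $F$ is the Lie algebra of a Lie group, the Maurer-Cartan form turns every compact connected region of the group with smooth boundary into a domain. The morphisms $\Phi\circ\Gamma$ are the invariant fields of a theory on the group, and theorem~\ref{main} tests them against variations which need not be invariant. Theorem~\ref{nogo} is then a strong form of the failure of symmetric criticality for groups which are not unimodular~\cite{AnFe,FeTo}.

If $F$ is the tangent bundle of a foliation, the domains are the immersions of $\Sigma$ into the leaves, and the principle in theorem~\ref{main} is leafwise. By theorem~\ref{multiplier}, the leafwise equations always admit a multiplier on $N$ if and only if the foliation has a smooth positive invariant transverse density.

\subsection*{Logarithmic tangent bundles}
Let $F$ be the Lie algebroid over $\R^r$ with a commuting basis $\{\bar e_a\}$ whose anchors are $x^1\partial/\partial x^1,\partial/\partial x^2,\dots,\partial/\partial x^r$. It is not unimodular, because $\vartheta_\mu(\bar e_1)=1$ on $x^1=0$ for every $\mu$. Nevertheless, the principal value
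\[
T(f)=\operatorname{p.v.}\int_{\R^r}\frac{f}{x^1}\,dx^1\cdots dx^r
\]
is invariant and has full support. Thus theorem~\ref{distribution} provides an action on the space of fields, and for $r\geq3$ theorem~\ref{local} applies as well. This agrees with theorem~\ref{multiplier}, since the factor $1/x^1$ is not smooth.

\section{Conclusions and outlook}

The multisymplectic field equations, Lagrangian and Hamiltonian, have a variational formulation over every Lie algebroid $F$. In rank at least two it requires no restriction on the variations other than the boundary values. An action on the space of fields does not exist in general. We have characterized the distributions which provide one, and the Lie algebroids for which a variational multiplier always exists.

Two points are not settled here. For a closed domain and a Lie algebroid $E$ which is not transitive, remark~\ref{finite} bounds the number of additional conditions for criticality, but does not give them in the explicit form of theorem~\ref{critical}. Also, theorem~\ref{local} is a necessary and sufficient condition only for anchors of constant rank. It does not decide the case of a nonconstant rank which is less than two at some points. Neither point affects theorem~\ref{main}.

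\end{document}
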